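\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pd}{\partial}
\newcommand{\z}{\mathcal A}
\newcommand{\nor}[1]{\|#1\|}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}

\title{The bilinear embedding for the Hermite operator\\ via a harmonic majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dimension-free bilinear embedding theorem of Dragi\v cevi\'c and Volberg, with constant $6(p^*-1)$. The two Poisson extensions are compared with one positive harmonic function. The theorem then follows from the product rule for the Laplacian and Green's formula. The same argument covers all non-negative locally integrable potentials. Linear dimension-free estimates for the Hermite-Riesz transforms follow.
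\end{abstract}

\section{Introduction}

Dragi\v cevi\'c and Volberg \cite{DV} proved a bilinear Littlewood-Paley inequality for the Hermite operator whose constant is independent of the dimension and linear in $p$. Our aim is to give a simpler proof of it.

The original proof uses the Bellman function of Nazarov and Treil \cite{NT}. The method was extended to general potentials in \cite{DV2}, and streamlined in \cite{DV3}, by Carbonaro and Dragi\v cevi\'c \cite{CD}, and by Wr\'obel \cite{W}. These are the simplest versions known to us, and the same function underlies recent work such as \cite{MP}. There is also a sharp Bellman function, studied through martingale inequalities in \cite{BO}, which is more complicated.

The Nazarov-Treil function is given by different formulas on $\{|\zeta|^p\le|\eta|^q\}$ and on its complement, and it is not of class $C^2$. One therefore has to bound its Hessian in both regions, prove a matching first-order inequality for the potential, mollify, and control the resulting errors and boundary terms.

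We avoid these steps by using the classical Poisson integral $h$ of $\max\{|f|^{p-1},|g|\}$, where $p\ge2$. If $u,v$ are the extensions of $f,g$, then $|u|^p\le h^q$ and $|v|\le h$ \emph{everywhere}, so there is only one region. Moreover, $u$ and $v$ enter our computation only through $|u|^2$ and $|v|^2$, and fractional powers fall only on the smooth positive function $h$. Thus nothing has to be mollified, and the potential needs no separate estimate.

\subsection*{Statement of main results}

Throughout, $1<p<\infty$, $1/p+1/q=1$ and $p^*=\max\{p,q\}$. The symbols $\nabla,\Delta$ refer to all $n+1$ variables $(x,t)\in\R^{n+1}_+=\R^n\times(0,\infty)$, while $\nabla_x,\Delta_x$ refer to $x$ alone. Norms $|\cdot|$ of vectors and arrays are Euclidean.

Let $L=-\Delta_x+|x|^2$ and $P_t=e^{-t\sqrt L}$. For a vector-valued function $w$ on $\R^{n+1}_+$ put
$$
\nor{w}_*^2=|\nabla w|^2+|x|^2|w|^2 .
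$$
The following is \cite[Theorem 1]{DV}, with an explicit constant.

\begin{thm}\label{main}
Let $M,N,n\ge1$, $f\in C_c^\infty(\R^n;\C^M)$ and $g\in C_c^\infty(\R^n;\C^N)$. Then
$$
\int_0^\infty\!\!\int_{\R^n}\nor{P_tf(x)}_*\nor{P_tg(x)}_*\,dx\,t\,dt\le 6(p^*-1)\nor f_p\nor g_q .
$$
\end{thm}

\subsubsection*{Schr\"odinger operators with positive potentials}

For $0\le V\in L^1_{\rm loc}(\R^n)$, let $L_V$ be the self-adjoint operator associated with the form $\int(|\nabla_xf|^2+V|f|^2)$ on $\{f\in H^1(\R^n): V^{1/2}f\in L^2\}$. Write $P_t^V=e^{-t\sqrt{L_V}}$ and $\nor w_{*,V}^2=|\nabla w|^2+V|w|^2$.

\begin{thm}\label{general}
Let $0\le V,W\in L^1_{\rm loc}(\R^n)$. If $f\in L^2\cap L^p(\R^n;\C^M)$ and $g\in L^2\cap L^q(\R^n;\C^N)$, then
$$
\int_0^\infty\!\!\int_{\R^n}\nor{P^V_tf(x)}_{*,V}\nor{P^W_tg(x)}_{*,W}\,dx\,t\,dt\le 6(p^*-1)\nor f_p\nor g_q .
$$
\end{thm}

This contains the Schr\"odinger version in \cite{DV}, without the conditions (a)--(d) imposed there. Results of this generality are known through the Bellman method; see \cite{DV2} and, for two potentials, \cite{W}.

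\subsubsection*{Riesz transforms}

Put $\z_j=-\pd_{x_j}+x_j$, $\z_j^*=\pd_{x_j}+x_j$, $R_j=\z_jL^{-1/2}$ and $R_j^*=\z_j^*L^{-1/2}$. Dimension-free bounds for these operators appear in \cite{HRST,LP}. Linear growth in $p^*$ is due to \cite{DV}, and explicit constants are given in \cite{W,Ku}. For completeness we recover Corollaries 1 and 2 of \cite{DV}. The general multiplier theorem of that paper is neither used nor reproved.

\begin{cor}\label{riesz}
For all $n,d\ge1$ and $f\in L^p(\R^n)$,
$$
\Big\|\Big(\sum|T_1\cdots T_df|^2\Big)^{1/2}\Big\|_p\le 120^d(p^*-1)^d\nor f_p ,
$$
where each $T_i$ in the sum runs over $R_1,\dots,R_n,R_1^*,\dots,R_n^*$.
\end{cor}

\subsubsection*{Origins of the argument}

Applying Green's formula to powers of a harmonic function is the classical approach to Littlewood-Paley inequalities \cite[Chapter IV]{S}. Applying it to $|u|^2$ times a function of an auxiliary weight is familiar from Uchiyama's lemma; see \cite{N}. Our term $h^{2-q}|u|^2$ is modelled on the term $|\eta|^{2-q}|\zeta|^2$ of \cite{NT}. The scheme of estimating one integral from below and above is that of \cite{DV}, and spatial cut-offs are used in \cite{DV3,CD}. The step we have not found in the literature is the replacement of $|\eta|$ by a common harmonic majorant. We claim no new ideas in Section \ref{secriesz}.

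\section{Harmonic majorant}\label{secmaj}

Let $\Pi_t=e^{-t\sqrt{-\Delta_x}}$ be the classical Poisson semigroup, which is convolution with a strictly positive probability density. We need two standard facts about $w(x,t)=P_tf(x)$, for $f$ as in Theorem \ref{main}. The first is
\begin{equation}\label{dom}
|P_tf|\le\Pi_t|f| .
\end{equation}
Indeed, by Mehler's formula \cite[Section 4.1]{T}, $e^{-tL}$ has the kernel
\begin{equation}\label{mehler}
K_t(x,y)=(2\pi\sinh2t)^{-n/2}\exp\Big(-\frac{|x-y|^2}4\coth t-\frac{|x+y|^2}4\tanh t\Big).
\end{equation}
Since $\sinh2t\ge2t$ and $\coth t\ge1/t$, this is at most the kernel of $e^{t\Delta_x}$. Now apply the subordination formula
$e^{-t\sqrt S}=\int_0^\infty e^{-t^2S/(4s)}e^{-s}(\pi s)^{-1/2}\,ds$
to $S=L$ and $S=-\Delta_x$.

The second fact is that $w$ solves the elliptic equation $\Delta w=|x|^2w$. Hence $w$ is smooth, and
\begin{equation}\label{square}
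\Delta|w|^2=2\nor w_*^2,\qquad \big|\nabla|w|^2\big|\le2|w|\,\nor w_* .
\end{equation}
Nothing else about $L$ is used in the proof of Theorem \ref{main}.

By symmetry and homogeneity we may assume that
$$
p\ge2\qquad\text{and}\qquad\nor f_p=\nor g_q=1 .
$$
Set $u=P_tf$, $v=P_tg$, $\alpha=2-q\in[0,1)$, and
$$
h(x,t)=\Pi_t\varphi(x),\qquad\text{where }\ \varphi=\max\{|f|^{p-1},|g|\}.
$$
The function $h$ is harmonic and strictly positive. Since $\varphi^q\le|f|^p+|g|^q$,
\begin{equation}\label{mass}
\int_{\R^n}h(x,t)^q\,dx\le\nor\varphi_q^q\le2\qquad\text{for all }t>0 .
\end{equation}
By \eqref{dom} and Jensen's inequality, $|u|^{p-1}\le h$ and $|v|\le h$. As $1/(p-1)=q-1$, these inequalities can be written as
\begin{equation}\label{size}
h^{\alpha}|u|^2\le h^q,\qquad h^{-\alpha}|v|^2\le h^q .
\end{equation}

\section{Bilinear embedding}\label{secemb}

\subsection{Structure of the proof}

Define
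$$
b=h^{\alpha}|u|^2+h^{-\alpha}|v|^2+6(p-2)h^q .
$$
We estimate the integral $\iint\Delta b\,dx\,t\,dt$ over $\R^{n+1}_+$ from below and from above.

\subsection{Estimate of the integral from below}

\begin{lema}\label{below}
On $\R^{n+1}_+$ we have $\Delta b\ge2\nor u_*\nor v_*$.
\end{lema}

\begin{proof}
Let $w\in\{u,v\}$ and $a\in\R$. Since $h$ is harmonic, the product rule and \eqref{square} give
$$
\Delta(h^a|w|^2)=2h^a\nor w_*^2+2ah^{a-1}\nabla h\cdot\nabla|w|^2+a(a-1)h^{a-2}|w|^2|\nabla h|^2 .
$$
The absolute value of the middle term is at most
$$
4|a|h^{a-1}|\nabla h|\,|w|\,\nor w_*\le h^a\nor w_*^2+4a^2h^{a-2}|w|^2|\nabla h|^2 .
$$
Therefore
$$
\Delta(h^a|w|^2)\ge h^a\nor w_*^2-(3a^2+a)\,h^{a-2}|w|^2|\nabla h|^2 .
$$
Take $(w,a)=(u,\alpha)$ and $(v,-\alpha)$. The coefficient $3a^2+a$ is then at most $4\alpha$ and $2\alpha$, respectively. So by \eqref{size},
$$
\Delta\big(h^{\alpha}|u|^2+h^{-\alpha}|v|^2\big)\ge h^\alpha\nor u_*^2+h^{-\alpha}\nor v_*^2-6\alpha h^{q-2}|\nabla h|^2 .
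$$
On the other hand, $(p-2)(q-1)=\alpha$, whence
$$
\Delta\big(6(p-2)h^q\big)=6\alpha q\,h^{q-2}|\nabla h|^2\ge6\alpha h^{q-2}|\nabla h|^2 .
$$
Adding, we get $\Delta b\ge h^\alpha\nor u_*^2+h^{-\alpha}\nor v_*^2\ge2\nor u_*\nor v_*$.
\end{proof}

\subsection{Estimate of the integral from above}

We use the following form of Green's formula. It requires neither boundary values nor decay of derivatives.

\begin{lema}\label{above}
Suppose that $F$ and its distributional Laplacian $\Delta F$ are non-negative locally integrable functions on $\R^{n+1}_+$, and that $m(t):=\int_{\R^n}F(x,t)\,dx\le A$ for almost every $t>0$. Then
$$
\int_0^\infty\!\!\int_{\R^n}\Delta F\,dx\,t\,dt\le A .
$$
\end{lema}

\begin{proof}
Put $\gamma(t)=\int_{\R^n}\Delta F(x,t)\,dx$. Take $0\le\eta\in C_c^\infty(0,\infty)$ and a radially non-increasing $\chi\in C_c^\infty(\R^n)$ with $\chi(0)=1$. Then
$$
\iint\Delta F\,\eta(t)\chi(x/R)=\iint F\,\eta''(t)\chi(x/R)+R^{-2}\iint F\,\eta(t)(\Delta_x\chi)(x/R).
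$$
The last term is $O(R^{-2})$. Let $R\to\infty$, using monotone convergence on the left and dominated convergence on the right. We get $\int\gamma\eta=\int m\eta''$. Thus $\gamma$ is locally integrable and $m''=\gamma\ge0$ in the sense of distributions.

After a change on a null set, $m$ is therefore a convex $C^1$ function on $(0,\infty)$ with values in $[0,A]$. Being convex and bounded, it satisfies $m'\le0$. Hence, for $0<\varepsilon<T$,
$$
\int_\varepsilon^T(t-\varepsilon)\gamma(t)\,dt=m(\varepsilon)-m(T)+(T-\varepsilon)m'(T)\le A .
$$
Let $T\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{size} we have $0\le b\le(6p-10)h^q$, so \eqref{mass} gives $\int b(x,t)\,dx\le2(6p-10)$ for all $t$. Lemmas \ref{below} and \ref{above} now yield
$$
\iint\nor u_*\nor v_*\,dx\,t\,dt\le\frac12\iint\Delta b\,dx\,t\,dt\le6p-10\le6(p-1).
$$
This proves the theorem.\qed

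\subsection{Proof of Theorem \ref{general}}

We check \eqref{dom} and \eqref{square} for $w=P_t^Vf$, $f\in L^2$, with $\nor\cdot_{*,V}$ in place of $\nor\cdot_*$.

The Trotter-Kato formula for form sums \cite{Ka} states that $(e^{t\Delta_x/k}e^{-tV/k})^k\to e^{-tL_V}$ strongly on $L^2$ as $k\to\infty$. Since $0\le e^{-tV/k}\le1$, it follows that $|e^{-tL_V}f|\le e^{t\Delta_x}|f|$ almost everywhere. Subordination gives \eqref{dom}.

By the spectral theorem, $t\mapsto w(\cdot,t)$ is a smooth map from $(0,\infty)$ to the domain of $L_V$, and $\pd_t^2w=L_Vw$. In particular, $w\in H^1_{\rm loc}(\R^{n+1}_+)$ and $\nor w_{*,V}^2$ is locally integrable. So $\nabla|w|^2=2\operatorname{Re}\sk{\nabla w}{w}$, which gives the inequality in \eqref{square}. For real $\psi\in C_c^\infty(\R^{n+1}_+)$, the function $(\psi w)(\cdot,t)$ lies in the form domain. Pairing the equation with it, integrating by parts in $t$ and taking real parts, we obtain
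$$
\iint\psi\nor w_{*,V}^2\,dx\,dt=-\frac12\iint\nabla\psi\cdot\nabla|w|^2\,dx\,dt=\frac12\iint|w|^2\Delta\psi\,dx\,dt .
$$
This is the identity in \eqref{square}, in the sense of distributions.

Now take $u=P_t^Vf$ and $v=P_t^Wg$, and define $h$ and $b$ as before. The product rule in Lemma \ref{below} remains valid for distributions, because $h^a$ is smooth. It shows that $\Delta b$ is a locally integrable function and that $\Delta b\ge2\nor u_{*,V}\nor v_{*,W}$ almost everywhere. The rest of the proof is unchanged.\qed

\section{Riesz transforms}\label{secriesz}

The Hermite functions $\Phi_\beta$, $\beta\in\mathbb N_0^n$, satisfy \cite[Chapter 1]{T}
$$
L\Phi_\beta=(2|\beta|+n)\Phi_\beta,\quad
\z_j\Phi_\beta=\sqrt{2\beta_j+2}\,\Phi_{\beta+e_j},\quad
\z_j^*\Phi_\beta=\sqrt{2\beta_j}\,\Phi_{\beta-e_j},
$$
where $|\beta|=\sum\beta_j$. Their span $\mathcal D$ is dense in the Schwartz class, hence in $L^p$ and $L^q$. We work with vector-valued functions whose components lie in $\mathcal D$. Write $\z=(\z_1,\dots,\z_n)$ and $\z^*=(\z_1^*,\dots,\z_n^*)$. Then
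\begin{equation}\label{comm}
\z^*L=(L+2)\z^*,\qquad \z(L+2)=L\z .
\end{equation}
As in \cite{B,CD,W}, we represent the Riesz transforms by means of two semigroups. It then remains to compare $L$ with $L+2$; cf.\ \cite{LP,Ku}.

\subsection{A spectral multiplier}

\begin{lema}\label{mult}
The operator $J=(1+2L^{-1})^{1/2}$ has norm at most $\sqrt6$ on $L^p(\R^n;\C^M)$.
\end{lema}

\begin{proof}
The kernel \eqref{mehler} is positive and symmetric, and a Gaussian integration gives
$$
\int_{\R^n}K_t(x,y)\,dy=(\cosh2t)^{-n/2}e^{-\frac12|x|^2\tanh2t}\le\sqrt2\,e^{-t}.
$$
Hence $\nor{e^{-tL}}_{p\to p}\le\sqrt2\,e^{-t}$. For $k\ge1$ it follows that
$$
\nor{(L+2)^{-k}}_{p\to p}\le\frac{\sqrt2}{(k-1)!}\int_0^\infty t^{k-1}e^{-3t}\,dt=\sqrt2\cdot3^{-k}.
$$
Now $J=(1-2(L+2)^{-1})^{-1/2}$, and $(1-z)^{-1/2}$ has positive Taylor coefficients. Therefore $\nor J_{p\to p}\le\sqrt2\,(1-2/3)^{-1/2}=\sqrt6$.
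\end{proof}

\subsection{Proof of Corollary \ref{riesz}}

Let $(D,S,T)$ be either $(\z^*,L,L+2)$ or $(\z,L+2,L)$, so that $DS=TD$ by \eqref{comm}. For $f\in\mathcal D^M$ and $g\in\mathcal D^{nM}$,
$$
\sk{DS^{-1/2}f}{g}=-4\int_0^\infty\sk{De^{-t\sqrt S}f}{\pd_te^{-t\sqrt T}g}\,t\,dt .
$$
Indeed, by linearity we may assume that $Sf=\lambda f$. Then $TDf=\lambda Df$, so the inner product under the integral equals $-\sqrt\lambda\,e^{-2t\sqrt\lambda}\sk{Df}{g}$, while $\int_0^\infty te^{-2t\sqrt\lambda}\,dt=1/(4\lambda)$.

Pointwise, $|Dw|^2\le2(|\nabla_xw|^2+|x|^2|w|^2)$. Theorem \ref{general}, for the potentials $|x|^2$ and $|x|^2+2$, and duality thus give
$$
\nor{DS^{-1/2}f}_p\le24\sqrt2\,(p^*-1)\nor f_p .
$$
Put $\mathcal Rf=(\z L^{-1/2}f,\z^*L^{-1/2}f)$. Since $\z L^{-1/2}=\z(L+2)^{-1/2}J$, Lemma \ref{mult} yields
$$
\nor{\mathcal Rf}_p\le24\sqrt2\,(1+\sqrt6)(p^*-1)\nor f_p\le120(p^*-1)\nor f_p .
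$$
This holds for every $M$, and $\mathcal R$ maps $\mathcal D^M$ to $\mathcal D^{2nM}$. Apply it $d$ times and use density.\qed

\end{document}
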